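\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\de}{\delta}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\jet}{\mathbf j}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\scal}{scal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{\normalfont{\textit{Remark}}}
\numberwithin{equation}{section}

\begin{document}
\title[Almost K\"ahler manifolds with constant holomorphic sectional curvature]{A gap theorem for almost K\"ahler manifolds with constant holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

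\begin{abstract}
We prove that a complete almost K\"ahler manifold of finite volume with constant Riemannian or Hermitian holomorphic sectional curvature $c$ is K\"ahler, provided that $|DJ|^2\le\de|c|$, where $\de>0$ depends only on the dimension. In particular, a compact non-flat complex space form has no non-integrable deformation with constant holomorphic sectional curvature. This answers a problem of Gray--Vanhecke \cite{GV} in all dimensions when the Nijenhuis tensor is small, and in that range it removes the condition on the Ricci tensor from a theorem of Lejmi--Upmeier \cite{LU}.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the integrability of almost K\"ahler manifolds with constant holomorphic sectional curvature. An almost Hermitian manifold $(M,g,J)$ is almost K\"ahler if its fundamental form is closed. It then has two distinguished metric connections: the Levi-Civita connection $D$ and the Hermitian connection $\na=D-\frac12J(DJ)$, to which all the canonical Hermitian connections of Gauduchon \cite{G} reduce. We join them by
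$$D_s=(1-s)\na+sD,\qquad 0\le s\le 1,$$
and write $H^s$ for the sectional curvature of $D_s$ on $J$-invariant planes. Thus $H^0$ is the Hermitian and $H^1$ the Riemannian holomorphic sectional curvature. The tensor $DJ$ is equivalent to the Nijenhuis tensor, and it vanishes exactly when $g$ is K\"ahler.

The classification of almost Hermitian manifolds with constant holomorphic sectional curvature was proposed by Gray--Vanhecke \cite{GV} in 1979. Much is now known when $J$ is integrable. Compact surfaces were treated in \cite{BG} and \cite{ADM}. Recently Wang--Zheng \cite{WZ}, after work of Qin--Tian \cite{QT}, proved that every compact Hermitian manifold with nonzero constant Chern holomorphic sectional curvature is K\"ahler. The almost K\"ahler case is less understood. Constant sectional curvature forces an almost K\"ahler metric of dimension at least four to be flat and K\"ahler (see \cite{O}, \cite{Ar}), while Sato \cite{Sa} gave a noncompact non-K\"ahler example for which $H^1$ is pointwise constant. For the Hermitian connection, Lejmi--Upmeier \cite{LU} combined self-duality with Seiberg--Witten theory to obtain the following.

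\begin{thm}[Lejmi--Upmeier]\label{thmLU}
A compact almost K\"ahler $4$-manifold with $H^0\equiv c$ is K\"ahler if $c\ge0$, or if $c<0$ and the Ricci tensor is $J$-invariant.
\end{thm}

They leave open whether the condition on the Ricci tensor is needed, and what happens for noncompact manifolds. We prove the following theorem, which holds in every dimension, for both connections and for both signs of $c$.

\begin{thm}\label{thm0}
For each $n\ge2$ there is $\de=\de(n)>0$ with the following property. Let $(M,g,J)$ be a complete almost K\"ahler manifold of real dimension $2n$ and finite volume, with $H^s$ equal to a constant $c$ for some $s\in[0,1]$. If $|DJ|^2\le\de|c|$ on $M$, then $g$ is K\"ahler.
\end{thm}

The manifold is then a complex space form \cite{KN}. Note that $\de$ does not depend on the topology, the volume or the injectivity radius of $M$, and that no bound on the rest of the curvature tensor is assumed.

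\begin{remk}
We are not able to remove the smallness hypothesis. Without it, the problem of Gray--Vanhecke and the question of Lejmi--Upmeier remain open. For $c<0$ the constant $\de$ comes from a compactness argument and is not explicit.
\end{remk}

The hypothesis can be expressed through the Riemannian scalar curvature.

\begin{cor}\label{cor1}
Let $(M^{2n},g,J)$ be a complete almost K\"ahler manifold of finite volume with $H^s\equiv c$. Then $\scal_g\le n(n+1)c$, and either (i) $g$ is K\"ahler and equality holds everywhere, or (ii) $\inf\scal_g<n(n+1)c-\de'|c|$, where $\de'=\de'(n)>0$.
\end{cor}

\begin{cor}\label{cor2}
Let $(g_t,J_t)$, $t\in[0,1]$, be a $C^2$-continuous family of almost K\"ahler structures on a compact manifold, each with nonzero constant $H^s$. If one of them is K\"ahler, then all of them are.
\end{cor}

For $c>0$, Theorem \ref{thm0} follows from a Bochner argument. The main case is $c<0$. Here the linearized equation for the Nijenhuis tensor has nonzero solutions on compact ball quotients (Remark \ref{remlin}), so the obstruction is of second order. We obtain it from the Bianchi identity, as a sesquilinear differential equation $E(T,T)=0$ for the torsion $T$ of $\na$; integrability conditions of this kind were used for Einstein metrics by Armstrong \cite{Ar}. We use the equation twice. First, it excludes exponential solutions on $\C^n$, and this bounds the growth of $T$. A sequence of counterexamples, seen from a random base point, therefore converges to an $SU(n,1)$-invariant probability measure on a space of solutions on the ball. Second, polarizing the equation in the manner of Calabi \cite{Ca} produces algebraic relations, and Furstenberg's form of the Borel density theorem \cite{F} shows that no such measure exists. The passage to an invariant measure is modelled on the use of invariant random subgroups in \cite{7s}.

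The paper is organized as follows. In section 2, we derive the equations for the torsion. In section 3, we prove the growth estimate. In section 4, we study the limiting equations on the ball. In section 5, we prove Theorem \ref{thm0} and its corollaries. All manifolds are connected, $n\ge2$ and $s\in[0,1]$.

\section{Canonical connections}
We begin by fixing notation; see \cite{G} and \cite{KN} for background. Let $(M,g,J)$ be almost K\"ahler and let $\{e_1,\dots,e_n\}$ be a local unitary frame of $(1,0)$ vectors. Tensors are extended complex linearly, and repeated indices are summed unless we say otherwise. The torsion of $\na$ has the form
$$\Tor(e_j,e_k)=T_{ijk}\bar e_i,\qquad \Tor(e_j,\bar e_k)=0,$$
where
\begin{equation}\label{sym}
T_{ijk}=-T_{ikj},\qquad T_{ijk}+T_{jki}+T_{kij}=0.
\end{equation}
We regard $T$ as a covariant tensor of type $(3,0)$ and put $|T|^2=\sum|T_{ijk}|^2$. This is a fixed positive multiple of $|DJ|^2$. From \eqref{sym} we get
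\begin{equation}\label{sym2}
T_{pjk}=T_{jpk}-T_{kpj},\qquad T_{ijp}\ov{T_{jip}}=\tfrac12|T|^2 .
\end{equation}
Moreover $D=\na+\gamma$, where $g(\gamma_{e_i}e_j,e_k)=T_{ijk}$ and the components of $\gamma$ of mixed type vanish.

Let $R^s(A,B,C,F)=g(R^s(A,B)C,F)$ be the curvature of $D_s$, with the convention $R(A,B)=[\na_A,\na_B]-\na_{[A,B]}$ for $R=R^0$. Then $H^s(X)=R^s(X,\bar X,X,\bar X)$ for a unit $(1,0)$ vector $X$, and
\begin{equation}\label{Rs}
R^s(A,B)=R(A,B)+s\big((\na_A\gamma)_B-(\na_B\gamma)_A+\gamma_{\Tor(A,B)}\big)+s^2[\gamma_A,\gamma_B].
\end{equation}
Comparing types gives
\begin{equation}\label{Rs2}
R^s_{k\bar lj\bar m}=R_{k\bar lj\bar m}+s^2T_{kjp}\ov{T_{lmp}},\qquad R^s_{jk\bar l\bar m}=sT_{pjk}\ov{T_{plm}}.
\end{equation}
Indices after a comma denote covariant derivatives with respect to $\na$, taken in the order written. We split $\na=\na'+\na''$ into its $(1,0)$ and $(0,1)$ parts.

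The next lemma uses the symmetrization of the curvature tensor, as in Balas \cite{B} and, for general canonical connections, Chen--Nie \cite{CN}.

\begin{lem}\label{lemcurv}
If $H^s\equiv c$, then
\begin{equation}\label{curv}
R_{jk\bar li}=T_{ijk,\bar l},\qquad R_{k\bar lj\bar m}=\frac c2(\de_{kl}\de_{jm}+\de_{km}\de_{jl})+Q_{k\bar lj\bar m},
\end{equation}
where $Q=Q(T)$ is given by
\begin{equation}\label{Q}
4Q_{k\bar lj\bar m}=T_{pjk}\ov{(T_{mpl}+T_{lpm})}+2T_{jpk}\ov{T_{pml}}-s^2(T_{kjp}+T_{jkp})\ov{(T_{lmp}+T_{mlp})}.
\end{equation}
In particular,
\begin{equation}\label{scal}
\scal_g=n(n+1)c-\tfrac32(1+s^2)|T|^2.
\end{equation}
\end{lem}

\begin{proof}
The first Bianchi identity states that the cyclic sum of
$$R(A,B)C-\Tor(\Tor(A,B),C)-(\na_A\Tor)(B,C)$$
vanishes. Applied to $(e_j,e_k,\bar e_l)$, it gives the first equation of \eqref{curv} and the first of the equations
\begin{equation}\label{B1}
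R_{k\bar lj\bar m}-R_{j\bar lk\bar m}=T_{pjk}\ov{T_{mpl}},\qquad R_{k\bar lj\bar m}-R_{k\bar mj\bar l}=T_{jpk}\ov{T_{pml}}.
\end{equation}
The second follows by conjugation. By \eqref{Rs2}, polarizing $H^s\equiv c$ yields
\begin{align*}
R_{k\bar lj\bar m}+R_{j\bar lk\bar m}+R_{k\bar mj\bar l}+R_{j\bar mk\bar l}
={}&2c(\de_{kl}\de_{jm}+\de_{km}\de_{jl})\\
&-s^2(T_{kjp}+T_{jkp})\ov{(T_{lmp}+T_{mlp})}.
\end{align*}
Eliminating the last three terms on the left by \eqref{B1}, we obtain \eqref{curv} and \eqref{Q}.

By \eqref{sym2}, $4Q_{i\bar jj\bar i}=-(1+3s^2)|T|^2$. Hence \eqref{scal} follows from
$$\scal_g=2R^1_{i\bar jj\bar i}+2R^1_{ij\bar j\bar i}=2R_{i\bar jj\bar i}+|T|^2-2|T|^2.\qedhere$$
\end{proof}

Below, $\Phi*\Psi$ stands for a linear combination of metric contractions of $\Phi\otimes\Psi$ with universal coefficients.

\begin{prop}\label{propeq}
If $H^s\equiv c$, then
\begin{equation}\label{eq1}
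T_{ijk,\bar l\bar b}=Q_{k\bar bi\bar l,j}-Q_{j\bar bi\bar l,k}+T_{pjk}\ov{T_{lpb,\bar i}}
\end{equation}
and
\begin{equation}\label{eq2}
E_{jk\bar a\bar bi\bar l}:=Q_{k\bar bi\bar l,j\bar a}-Q_{j\bar bi\bar l,k\bar a}-Q_{k\bar ai\bar l,j\bar b}+Q_{j\bar ai\bar l,k\bar b}+Z_{jk\bar a\bar bi\bar l}=0,
\end{equation}
where $Z$ is a universal expression of the form
\begin{equation}\label{Z}
Z=\na''T*\ov{\na''T}+\na'\na''T*\ov T+T*\ov{\na'\na''T}.
\end{equation}
\end{prop}

\begin{proof}
The cyclic sum of $(\na_AR)(B,C)+R(\Tor(A,B),C)$ vanishes. For $(e_j,e_k,\bar e_b)$ this reads
$$R_{k\bar bi\bar l,j}-R_{j\bar bi\bar l,k}+R_{jki\bar l,\bar b}+T_{pjk}R_{\bar p\bar bi\bar l}=0.$$
By \eqref{curv}, $R_{jki\bar l}=-T_{ijk,\bar l}$ and $R_{\bar p\bar bi\bar l}=\ov{T_{lpb,\bar i}}$. As $c$ is constant, we get \eqref{eq1}.

Now differentiate \eqref{eq1} in the direction $\bar e_a$ and skew-symmetrize in $a,b$. By the Ricci identity, the left side becomes
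$$\big(R(\bar e_a,\bar e_b)\cdot\na''T\big)_{ijk\bar l}-\ov{T_{pab}}\,T_{ijk,\bar lp}.$$
This has the form \eqref{Z}, because $R(\bar e_a,\bar e_b)$ is given by $\ov{\na''T}$. The $(0,1)$ derivative of the last term of \eqref{eq1} also has the form \eqref{Z}. This proves \eqref{eq2}.
\end{proof}

Every term of $E$ contains exactly one factor that is linear in $T$ and one that is linear in $\ov T$.

\begin{defn}
Let $\tau,\tau'$ be $(3,0)$ tensors with the symmetries \eqref{sym} on any almost K\"ahler manifold. We define $E(\tau,\tau')$ by replacing $T$ with $\tau$ and $\ov T$ with $\ov{\tau'}$ in the expression \eqref{eq2}.
\end{defn}

Thus $E$ is a sesquilinear differential operator of order two. It commutes with holomorphic isometries and depends polynomially on $s$.

\section{Growth of the torsion}
In this section, we show that a small torsion tensor has comparable size on neighbouring balls.

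The symbol of $\na''\na''$ at a real covector $\xi\neq0$ is the tensor product with $\xi^{0,1}\otimes\xi^{0,1}$, which is injective. So the interior $L^p$ estimates for overdetermined elliptic systems apply to \eqref{eq1}. We will often read \eqref{eq1} as a homogeneous real-linear system for $T$, whose first order coefficients are given by $T$ itself.

\begin{lem}\label{lemreg}
There are $\de_1,C_1,C_2,\ldots>0$, depending only on $n$, such that if $M$ is complete, $H^s\equiv\pm2$ and $\sup|T|\le\de_1$, then $|\na^kT|\le C_k\sup|T|$ for all $k\ge1$.
\end{lem}

\begin{proof}
We first show that $|\na T|\le1$ when $\de_1$ is small. If not, there is a sequence of examples with $\sup|T|\to0$ on each of which $f=|\na T|^{1/2}$ exceeds $1$ somewhere. There is then a point $y$ with $f(y)>1$ and $f\le2f(y)$ on $B(y,1/f(y))$, since otherwise we could construct a Cauchy sequence along which $f$ doubles at each step. Multiply the metric by $f(y)^2$. Now $|c|\le2$, $\sup|T|\to0$, $|\na T|(y)=1$, and $|\na T|\le4$ on $B(y,1)$. By \eqref{Rs} and \eqref{curv}, the Riemannian curvature is uniformly bounded on this ball.

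Fix $p>2n$. After pulling back by $\exp_y$, there are harmonic coordinates on a ball of definite size in which $g$ is bounded in $W^{2,p}$ (see \cite{An}). Since $DJ$ and $D^2J$ are bounded, $J$ is also bounded in $W^{2,p}$. The right side of \eqref{eq1} is bounded, so $T$ is bounded in $W^{2,p}$ on a smaller ball. The embedding $W^{2,p}\subset C^1$ is compact and $T\to0$ uniformly. Hence $|\na T|(y)\to0$, a contradiction.

The curvature is therefore bounded on $M$, and such charts exist around every point. Suppose that $g,J,T$ are bounded in $W^{k,p}$ for some $k\ge2$. Then the Ricci tensor is bounded in $W^{k-1,p}$. On smaller balls we obtain $W^{k+1,p}$ bounds successively for $g$, for $J$, and by \eqref{eq1} for $T$. So all coefficients of the linear system \eqref{eq1} are bounded together with all their derivatives, and the interior estimates give $|\na^kT|\le C_k\sup|T|$.
\end{proof}

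In particular, as $\sup|T|\to0$, the Riemannian curvature tensor tends uniformly to that of the complex space form, and all its covariant derivatives tend to zero.

\begin{lem}\label{lemexp}
Let $\beta$ be a constant tensor on flat $\C^n$ with the symmetries \eqref{sym}, and let $\xi\ne0$ be a complex linear function. If $\tau=e^{\xi}\beta$ satisfies $E(\tau,\tau)=0$, then $\beta=0$.
\end{lem}

\begin{proof}
Choose unitary coordinates in which $\xi$ is a multiple of $z_n$. Since $\tau$ is holomorphic, $Z=0$. Take $j=a=n$ and $k,b<n$ in \eqref{eq2}. For $Q=Q(\beta)$ we get
\begin{equation}\label{Q0}
Q_{k\bar bi\bar l}=0\qquad\text{for } k,b<n \text{ and all } i,l.
\end{equation}
In the rest of the proof $j,k,l,m<n$, and these indices are not summed. By \eqref{Q} and \eqref{sym2},
$$Q_{k\bar kj\bar j}-Q_{j\bar kk\bar j}+Q_{j\bar jk\bar k}-Q_{k\bar jj\bar k}=\sum_p\beta_{pjk}\ov{(\beta_{jpk}-\beta_{kpj})}=\sum_p|\beta_{pjk}|^2 .$$
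So $\beta_{pjk}=0$ for all $p$. The remaining components of $\beta$ are $q_{jk}=\beta_{jkn}$, which is now symmetric, and $v_k=\beta_{nkn}$. Formula \eqref{Q} gives
\begin{gather*}
Q_{k\bar lj\bar m}=-s^2q_{jk}\ov{q_{lm}},\qquad 2Q_{k\bar lj\bar n}=(1-s^2)q_{jk}\ov{v_l},\\
4Q_{k\bar kn\bar n}=(3-s^2)|v_k|^2-(1+s^2)\sum_{p<n}|q_{kp}|^2 .
\end{gather*}
All three vanish by \eqref{Q0}. The first two show that $q=0$ or $v=0$, and the third then shows that both vanish.
\end{proof}

\begin{prop}\label{propgrowth}
There are $\de_2\in(0,\de_1]$ and $\Lambda>0$, depending only on $n$, with the following property. Let $M$ be complete and simply connected, with $H^s\equiv-2$ and $\sup|T|\le\de_2$. Then the sectional curvature of $g$ lies in $[-3,-\frac14]$, and
\begin{equation}\label{growth}
|T|(y)\le e^{\Lambda d(x,y)}\sup_{B(x,1)}|T|\qquad\text{for all } x,y\in M .
\end{equation}
\end{prop}

\begin{proof}
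The model has sectional curvature in $[-2,-\frac12]$, so the first claim follows from Lemma \ref{lemreg}. In particular $M$ is a Cartan--Hadamard manifold.

If the second claim is false, then for each large integer $\nu$ there is an example with $\sup|T|\le1/\nu$ and a point $x$ at which \eqref{growth} fails for $\Lambda=\nu$. Put $r=d(x,\cdot)$. The function $e^{-\nu r}|T|$ tends to zero at infinity, and its supremum is larger than $\sup_{B(x,1)}|T|$. It therefore has a positive maximum at a point $y$ with $r(y)\ge1$, and
\begin{equation}\label{pick}
|T|\le|T|(y)\,e^{\nu(r-r(y))}\qquad\text{on } M.
\end{equation}

Multiply the metric by $\nu^2$ and take $y$ as the base point. By Lemma \ref{lemreg}, a subsequence converges smoothly to flat $\C^n$, and we may assume that $s$ converges too. By Hessian comparison, the Hessian of $r$ in the original metric is uniformly bounded on $\{r\ge\frac12\}$. So we may also assume that $\nu(r-r(y))$ converges locally uniformly to a real linear function with unit gradient. Write it as $\operatorname{Re}\xi$, with $\xi$ complex linear.

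Let $\tau_\nu$ be the torsion of the rescaled metric divided by its norm at $y$. It is locally uniformly bounded by \eqref{pick}. It satisfies $E(\tau_\nu,\tau_\nu)=0$, and it solves the linear system \eqref{eq1}, whose first order coefficients tend to zero with all derivatives. A subsequence thus converges smoothly on compact sets to a tensor $\tau$ on $\C^n$ with
$$\na''\na''\tau=0,\qquad E(\tau,\tau)=0,\qquad |\tau|\le|e^\xi|,\qquad|\tau|(0)=1.$$
The components of $e^{-\xi}\tau$ are bounded and are annihilated by all the operators $\pa_{\bar a}\pa_{\bar b}$. They are therefore bounded biharmonic functions, hence constants. This contradicts Lemma \ref{lemexp}.
\end{proof}

\section{The complex hyperbolic space}
We now study the equations obtained from Proposition \ref{propeq} as $T\to0$. Let $\B$ be the unit ball of $\C^n$ with the metric $\pa_i\pa_{\bar j}\varphi$, where $\varphi=-\log(1-|z|^2)$. Its holomorphic sectional curvature is $-2$, and $G=SU(n,1)$ acts transitively on its unitary frames. Let $\mathcal S$ be the space of smooth $(3,0)$ tensors $\tau$ on $\B$ which have the symmetries \eqref{sym} and satisfy
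$$\na''\na''\tau=0,$$
with the topology of smooth convergence on compact sets.

\begin{remk}\label{remlin}
Let $q\ne0$ be a holomorphic symmetric $2$-tensor and put $\tau_{ijk}=q_{ik,j}-q_{ij,k}$. The Ricci identity gives $\tau_{ijk,\bar l}=\de_{kl}q_{ij}-\de_{jl}q_{ik}$, so $0\ne\tau\in\mathcal S$. We may take for $q$ the square of a holomorphic one-form on a compact ball quotient with $b_1>0$, and such quotients exist by \cite{Ka}. So the linear equation alone cannot give Theorem \ref{thm0}.
\end{remk}

For $\tau\in\mathcal S$, the tensor $b^l_{ijk}=g^{l\bar m}\pa_{\bar m}\tau_{ijk}$ is holomorphic, and then so is $a_{ijk}=\tau_{ijk}-b^l_{ijk}\pa_l\varphi$. In coordinates,
\begin{equation}\label{ab}
\tau_{ijk}=a_{ijk}(z)+b^l_{ijk}(z)\frac{\bar z_l}{1-|z|^2}.
\end{equation}
In particular $\tau$ is real analytic. Let $\jet_\tau(z)\in\C^N$ be the list of partial derivatives of order at most two of the components of $a$ and $b$ at $z$.

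The metric, its inverse and its Christoffel symbols are polynomials in $z$, $\bar z$ and $(1-|z|^2)^{-1}$. Hence each coordinate component of $E(\tau,\tau')$ has the form
\begin{equation}\label{Epoly}
(1-|z|^2)^{-L}\sum_{\alpha,\beta}p_{\alpha\beta}(z,\bar z)\,\jet^\alpha_\tau(z)\,\ov{\jet^\beta_{\tau'}(z)},
\end{equation}
where the integer $L$ and the polynomials $p_{\alpha\beta}$ do not depend on $\tau,\tau'$.

An element $h\in G$ acts as a fractional linear map. Let $d_h(z)$ be its denominator. Then $h^*\pa\varphi=\pa\varphi+\pa\log d_h$, so $h^*\tau$ corresponds under \eqref{ab} to the pair
$$\big(h^*a+\langle h^*b,\pa\log d_h\rangle,\ h^*b\big).$$
Define $\hat\tau:G\to\C^N$ by $\hat\tau(h)=\jet_{h^*\tau}(0)$. Apply the transformation rule to $\tau=(h^{-1})^*h^*\tau$ and use $d_{h^{-1}}(h0)=1/d_h(0)$. We find
\begin{equation}\label{A}
\jet_\tau(h0)=A(h)\hat\tau(h),
\end{equation}
where the matrix $A(h)$ does not depend on $\tau$ and is polynomial in the entries of $h$ and in $1/d_h(0)$.

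\begin{defn}
Let $\mathcal P_m$ be the space of maps $f:G\to(\C^N)^*$ which are polynomial of degree at most $m$ in the matrix entries. The space of \emph{relations} of degree at most $m$ of $\tau\in\mathcal S$ is
$$I_m(\tau)=\{f\in\mathcal P_m:\ f(h)\hat\tau(h)=0\ \text{ for all } h\in G\}.$$
\end{defn}

The group $G$ acts on the finite dimensional space $\mathcal P_m$ by left translations. Since $\widehat{h_1^*\tau}(h)=\hat\tau(h_1h)$, we have
\begin{equation}\label{equiv}
I_m(h_1^*\tau)=\{f(h_1\,\cdot\,):f\in I_m(\tau)\}.
\end{equation}

\begin{lem}\label{lempol}
Suppose that $\tau\in\mathcal S$, that $E(\tau,\tau)=0$, and that $I_m(\tau)$ is $G$-invariant for every $m$. Then $E(h_1^*\tau,h_2^*\tau)=0$ for all $h_1,h_2\in G$.
\end{lem}

\begin{proof}
Fix a component \eqref{Epoly} of $E$. The function
$$\sum p_{\alpha\beta}(z,\bar w)\,\jet^\alpha_\tau(z)\,\ov{\jet^\beta_\tau(w)}$$
is holomorphic in $z$, antiholomorphic in $w$, and zero for $z=w$. So it vanishes on $\B\times\B$. Fix $w\in\B$ and put
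$$f(h)v=d_h(0)^{L'}\sum p_{\alpha\beta}(h0,\bar w)\,(A(h)v)^\alpha\,\ov{\jet^\beta_\tau(w)},\qquad v\in\C^N.$$
If $L'$ is large, then $f\in\mathcal P_m$ for some $m$, and $f\in I_m(\tau)$ by \eqref{A}. By the hypothesis and \eqref{equiv}, $f\in I_m(h_1^*\tau)$ for every $h_1\in G$. Using \eqref{A} for $h_1^*\tau$, we obtain
$$\sum p_{\alpha\beta}(z,\bar w)\,\jet^\alpha_{h_1^*\tau}(z)\,\ov{\jet^\beta_\tau(w)}=0\qquad\text{for all }z\in\B.$$
Taking $z=w$ gives $E(h_1^*\tau,\tau)=0$. The lemma follows because $E$ commutes with $G$.
\end{proof}

\begin{lem}\label{lemvan}
If $\tau\in\mathcal S$ and $E(h_1^*\tau,h_2^*\tau)=0$ for all $h_1,h_2\in G$, then $\tau=0$.
\end{lem}

\begin{proof}
Fix $h\in G$. Average over the torus of diagonal unitary maps $t=\operatorname{diag}(t_1,\dots,t_n)$ by setting
$$\sigma=\int\ov{t_1^3t_2}\;t^*(h^*\tau)\,dt.$$
Then $\sigma\in\mathcal S$, and $E(\sigma,\sigma)=0$ by sesquilinearity. The tensors $a,b$ associated with $\sigma$ transform by the character $t_1^3t_2$. So the components of $a$ are linear in $z$, and those of $b$ are homogeneous quadratic. Since $a$ is skew in its last two indices, it must be
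$$a=\kappa z_1\beta,\qquad \beta=dz_1\otimes(dz_1\otimes dz_2-dz_2\otimes dz_1),$$
where $\kappa=(h^*\tau)_{112,1}(0)$. At the origin we therefore have $\sigma=0$, $\na''\sigma=0$ and $\na'\sigma=\kappa\,dz_1\otimes\beta$. Hence $Z$ vanishes there, and \eqref{eq2} and \eqref{Q} give
$$0=E(\sigma,\sigma)_{12\bar1\bar21\bar1}(0)=|\kappa|^2Q(\beta)_{2\bar21\bar1}=\frac{3-s^2}{4}|\kappa|^2 .$$
As $h$ is arbitrary, $\tau_{112,1}=0$ at every point and in every unitary frame.

Regard $f=\tau_{112}$ as a function on the unitary frame bundle, and let $V,W$ be the horizontal lifts of $e_1,\bar e_1$. We have just shown that $Vf=0$, and $W^2f=0$ since $\tau\in\mathcal S$. The endomorphism $R(e_1,\bar e_1)$ multiplies $e_1,e_2,\bar e_1$ by $-2,-1,2$. So the Ricci identity gives
$$[V,W]f=5f,\qquad[V,W]Wf=3Wf.$$
The first equation says that $VWf=5f$. The second then reads $-5Wf=3Wf$. Thus $Wf=0$, and so $f=0$.

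It follows that $\tau(X,X,\cdot)=0$ for all $X$. Hence $\tau$ is totally skew, and it vanishes by the cyclic identity in \eqref{sym}.
\end{proof}

Let $\|\tau\|$ be the supremum of $|\tau|$ on the geodesic ball of radius one about the origin, and put
$$\mathcal N=\{\tau\in\mathcal S:\ E(\tau,\tau)=0,\ \|\tau\|=1\}.$$
By analyticity, $\tau\cdot h=h^*\tau/\|h^*\tau\|$ is well defined, and this is a continuous action of $G$ on $\mathcal N$. We need the following result from \cite{F}.

\begin{lem}[Furstenberg]\label{lemF}
Let a connected noncompact simple Lie group act linearly on a finite dimensional real vector space $U$. Then every invariant Borel probability measure on $\mathbb P(U)$ is supported on the set of fixed points.
\end{lem}

\begin{prop}\label{propmeas}
There is no $G$-invariant Borel probability measure on $\mathcal N$.
\end{prop}

\begin{proof}
Suppose that $\mu$ is one, and fix a relatively compact open set $\Omega\ne\emptyset$ in $G$. By analyticity, $I_m(\tau)$ is the kernel of the Hermitian form $f\mapsto\int_\Omega|f(h)\hat\tau(h)|^2dh$, which depends continuously on $\tau$. So $I_m$ is a Borel map from $\mathcal N$ to the union of the Grassmannians of $\mathcal P_m$. By \eqref{equiv}, it sends $\mu$ to a $G$-invariant measure.

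Regard $\mathcal P_m$ as a real vector space and apply Lemma \ref{lemF} to the Pl\"ucker embeddings. We find that for $\mu$-almost every $\tau$, all the spaces $I_m(\tau)$ are $G$-invariant. Such a $\tau$ vanishes by Lemmas \ref{lempol} and \ref{lemvan}, which contradicts $\|\tau\|=1$.
\end{proof}

\section{Proof of the main results}
In this section, we prove Theorem \ref{thm0} and Corollaries \ref{cor1} and \ref{cor2}. There is nothing to prove in Theorem \ref{thm0} when $c=0$. Otherwise we scale the metric so that $c=\pm2$, and we must show that $T=0$ when $\sup|T|$ is small. We will use that $\gamma$ and $\Tor$ are trace-free. Consequently $\na$ and $D$ define the same divergence, and the standard horizontal vector fields of $\na$ preserve the Liouville measure of the unitary frame bundle.

Suppose first that $c=2$. By Lemma \ref{lemreg} and Myers' theorem, $M$ is compact. For any tensor $\Phi$, integration by parts gives
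$$\int|\na''\Phi|^2=\int|\na'\Phi|^2-\int\langle R(e_k,\bar e_k)\cdot\Phi,\Phi\rangle .$$
By \eqref{curv}, $R_{k\bar ki\bar j}=(n+1)\de_{ij}+O(|T|^2)$. So if $\Phi$ has $p$ unbarred and $q$ barred lower indices, then $-R(e_k,\bar e_k)$ acts on it as $(p-q)(n+1)+O(|T|^2)$. Taking $\Phi=T$ and $\Phi=\na''T$, we get for small $\sup|T|$
$$\int|\na''T|^2\ge\int|\na'T|^2+\int|T|^2,\qquad\int|\na''\na''T|^2\ge\int|\na''T|^2 .$$
On the other hand, $|\na''\na''T|\le C|T|(|\na'T|+|\na''T|)$ by \eqref{eq1}, with $C=C(n)$. Hence
$$\int|\na''T|^2\le4C^2\sup|T|^2\int|\na''T|^2 .$$
If $2C\sup|T|<1$, then $\na''T=0$, and so $T=0$.

Now let $c=-2$, and suppose that the theorem fails. Then there are complete almost K\"ahler manifolds $(M_\nu,g_\nu,J_\nu)$ of finite volume with $H^{s_\nu}\equiv-2$ and
$$0<\sup|T_\nu|\le\de_2,\qquad\sup|T_\nu|\to0 .$$
We may assume that $s_\nu\to s$, and we define $\mathcal N$ using this $s$. We will construct a $G$-invariant probability measure on $\mathcal N$.

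Let $P_\nu$ be the unitary frame bundle of $M_\nu$. Since the volume is finite, we can normalize its Liouville measure to a probability measure $\lambda_\nu$. View $u\in P_\nu$ as a unitary map $T_0\B\to T_xM_\nu$, and use the Riemannian exponential maps to define
$$\Psi_u=\exp_x\circ\,u\circ\exp_0^{-1}:\B\to M_\nu .$$
This is a universal covering map, because the curvature is negative. By Lemma \ref{lemreg}, the structures $\Psi_u^*(g_\nu,J_\nu)$ are bounded with all derivatives on compact sets, uniformly in $\nu$ and $u$. Any limit as $\nu\to\infty$ is a K\"ahler metric of holomorphic sectional curvature $-2$, written in the normal coordinates of $\B$. So these structures converge smoothly on compact sets to that of $\B$, uniformly in $u$.

By \eqref{growth}, applied on the universal cover, $T_\nu$ does not vanish identically on any ball of radius one. We can therefore set
$$\tau_u=\frac{\Psi_u^*T_\nu}{\|\Psi_u^*T_\nu\|}.$$
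By \eqref{growth} again, the tensors $\tau_u$ are bounded on each compact set, uniformly in $\nu$ and $u$. The interior estimates for \eqref{eq1} give the same for all their derivatives. So they lie in one compact subset $\mathcal K$ of the Fr\'echet space of smooth complex $3$-tensors on $\B$.

If $u_\nu\in P_\nu$ and $\tau_{u_\nu}\to\tau$ along a subsequence, then $\tau\in\mathcal N$. Indeed, $\|\tau\|=1$; equation \eqref{eq1} gives $\na''\na''\tau=0$, because $T_\nu\to0$; and \eqref{eq2} gives $E(\tau,\tau)=0$, because it is homogeneous in $T$. Let $\mu_\nu$ be the image of $\lambda_\nu$ under $u\mapsto\tau_u$. After passing to a subsequence, $\mu_\nu$ converges weakly to a probability measure $\mu$ on $\mathcal K$, and we have just shown that $\mu$ is supported in $\mathcal N$.

It remains to check that $\mu$ is $G$-invariant. For $k\in U(n)$ we have $\tau_{uk}=k^*\tau_u$, so $\mu$ is $U(n)$-invariant. Let $\phi_t$ be the flow on $P_\nu$ of the $\na$-horizontal lift of $e_1+\bar e_1$. It is complete and preserves $\lambda_\nu$. On the frame bundle of $\B$, the same flow is right multiplication by a one-parameter group of transvections $h_t\in G$. Fix $t$. Under the smooth convergence of $\Psi_u^*(g_\nu,J_\nu)$, the Hermitian connections and the exponential maps also converge. Hence
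$$\tau_{u_\nu}\to\tau\qquad\text{implies}\qquad\tau_{\phi_t(u_\nu)}\to\tau\cdot h_t .$$
Consider the images of $\lambda_\nu$ in $\mathcal K\times\mathcal K$ under $u\mapsto(\tau_u,\tau_{\phi_t(u)})$. Any weak limit of these measures is supported on the graph of $\tau\mapsto\tau\cdot h_t$, and both of its marginals are $\mu$. So $\mu$ is invariant under $h_t$.

The stabilizer of the origin and the elements $h_t$ generate $G$. Thus $\mu$ is $G$-invariant, which contradicts Proposition \ref{propmeas}. This completes the proof of Theorem \ref{thm0}.

Corollary \ref{cor1} follows from Theorem \ref{thm0} and \eqref{scal}. For Corollary \ref{cor2}, the set of $t$ for which $(g_t,J_t)$ is K\"ahler is closed. The function $\sup|DJ_t|^2/|c_t|$ is continuous in $t$, where $c_t$ is the value of $H^s$. So the set is also open by Theorem \ref{thm0}, and it is all of $[0,1]$.

\end{document}
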